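\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\QCMA}{\mathsf{QCMA}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
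\newcommand{\lb}{\mathsf b}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title{Local Hamiltonians with a Constant Fraction of Violated Terms\\[2mm]
{\Large A Quantum PCP Theorem at Inverse-Polynomial Precision}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a list of $3$-local projectors on qubits, we show that it is $\QMA$-hard to distinguish two cases: some state gives every projector energy at most $b/n^c$, or every state gives a constant fraction of the projectors energy at least $b$. Here $c$ is any constant and $b$ is inverse polynomial. As a consequence, $\QMA$ is exactly the class of problems with a verifier that tosses $O(\log n)$ coins, chooses $O(1)$ qubits of the proof, and is told one expectation value on them to inverse-polynomial accuracy. The quantum PCP conjecture would follow if $b$ were constant. We do not prove that.

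The proof treats low-amplitude branches of a state as vector-valued variables. These variables can be repeated, so a linear version of Dinur's gap amplification applies to them. We protect the witness by an erasure code over the reals, concatenated with a good CSS code of logarithmic length. Its logical operators are sums of polynomially many Pauli operators, which the amplified linear system can evaluate.
\end{abstract}

\section{Introduction}\label{sec:intro}

The PCP theorem~\cite{AS98,ALMSS98} encodes an $\mathsf{NP}$ statement in constant-size tests so that, if the statement is false, every proof fails a constant fraction of them. The quantum PCP conjecture~\cite{AALV09,AAV13} asks for the analogue for $\QMA$. Given projectors $h_1,\ldots,h_m$, each on $O(1)$ qubits, it should be $\QMA$-hard to approximate the ground energy of $\sum_ih_i$ to within $\Omega(m)$. A ground energy of $\Omega(m)$ means two things: every state violates a constant fraction of the terms, and it violates them by a constant amount. Kitaev's reduction~\cite{KSV02} gives neither. Deleting its single output term removes all frustration.

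Good quantum locally testable codes (qLTCs) were recently constructed by Chen, Huang, Liu, and Tang~\cite{CHLT26} and by Gay and Jeronimo~\cite{GJ26}; see also~\cite{BLN26}. Their checks robustly test one statement, namely that a state lies in the code. They say nothing about \emph{which} state is encoded, and there is a reason for this. A witness must be protected against erasures, because a prover may give up on all terms that touch a small set of qubits. But a code that corrects erasures hides the witness from every local term. This leads to the following question.

\begin{quote}
\centering\it Can every $\QMA$ statement be encoded in $O(1)$-local terms on qubits so that, if it is false, every state noticeably violates a constant fraction of the terms?
\end{quote}

\subsection{Main results}

We answer this question affirmatively, where ``noticeably'' means by an inverse polynomial.

\begin{theorem}[Main result]\label{thm:main}
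There is an absolute constant $\eps>0$ with the following property. For every promise problem in $\QMA$ and every integer $c\ge1$, a deterministic polynomial-time algorithm maps an instance of length $n$ to a number $b\ge1/\poly(n)$ and rational projectors $h_1,\ldots,h_m$, each acting on at most three qubits, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item for a yes-instance, some state $\rho$ has $\tr(h_i\rho)\le b/n^c$ for every $i$;
\item for a no-instance, every state $\rho$ has $\tr(h_i\rho)\ge b$ for at least $\eps m$ indices $i$.
\end{enumerate}
\end{theorem}

In a no-instance, the ground energy is therefore at least $\eps bm/2$ after \emph{any} $\eps m/2$ terms are deleted. In a yes-instance, the ground energy of the whole Hamiltonian is at most $bm/n^c$. The gap is inverse polynomial, so distinguishing the two cases is $\QMA$-complete.

The theorem falls short of the quantum PCP conjecture: since $b$ is inverse polynomial, it gives no constant gap in energy density. It has two further limitations. The yes-case energy is polynomially smaller than $b$ but is not zero, and a qubit may occur in polynomially many terms.

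The result can also be read as a statement about proof checking. An \emph{estimation verifier} is a polynomial-time classical algorithm that tosses $O(\log n)$ coins and selects an operator $0\le h\le I$ on $O(1)$ qubits of a proof $\rho$. It is told $\tr(h\rho)$, up to an adversarial additive error bounded by a fixed inverse polynomial. It accepts if the answer is below a threshold of its choice. This is the super-verifier of Aharonov and Regev~\cite{AR03}, restricted to the resources of a PCP.

\begin{corollary}[A PCP characterization of $\QMA$]\label{cor:pcp}
Fix $0<s<1$. A promise problem is in $\QMA$ if and only if it has an estimation verifier that accepts some proof of each yes-instance with probability $1$, and accepts every proof of a no-instance with probability at most $s$.
\end{corollary}

It also shows that nearly satisfying most of the terms requires a complex state.

\begin{corollary}[No succinct states]\label{cor:states}
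Suppose that $\QMA\ne\QCMA$ as promise classes, and apply Theorem~\ref{thm:main} to a $\QMA$-complete problem. For every polynomial $p$, infinitely many yes-instances have the following property. Every state prepared by a circuit of size $p(n)$ gives energy greater than $b/2$ to at least $\eps m$ terms.
\end{corollary}

\subsection{Technical overview}

\paragraph{Vectors as variables.}
Consider a system of linear equations whose unknowns are vectors in a Hilbert space. Give each variable $w$ its own qubit, with lowering operator $J_w=\kb01$, and fix a small $\eta>0$. For any state $\Psi$, we read
\[
 w=\eta^{-1}J_w\Psi
\]
as the value of $w$. A linear equation in three variables then becomes a $3$-local term. So does an equation $z=Uz'$, where $U$ is a Pauli operator on one qubit of a separate \emph{data} register. The equation $z=\Psi$ becomes a $1$-local term, and it excludes the zero assignment.

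Conversely, a solution $(w^*)$ built from a data state $\psi$ gives the state
\[
 \ket{0\cdots0}\otimes\psi+\eta\sum_w\ket{1_w}\otimes w^*,
\]
which satisfies these equations up to second order in $\eta$. Many variables may hold the same vector, because they occupy different branches of one superposition. Nothing is cloned.

\paragraph{Linear testers.}
Since the variables can be repeated, classical PCP methods apply. We prove a PCP of proximity for linear maps whose tests are linear, whose values lie in any normed space, and which magnifies numerical errors only polynomially. With it, a state that violates few terms has just one remaining freedom. It can ignore the equations $z=Uz'$ on a small fraction of the data qubits. In effect, those qubits are erased.

\paragraph{Logical operators of low degree.}
It remains to verify the witness in spite of these erasures. We can afford one variable $v(P)=P\psi$ for each of polynomially many Pauli operators $P$. This is not enough for a stabilizer code of linear distance, where different erasure patterns call for exponentially many different representatives of a logical operator.

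We use a CSS code over the reals instead, with oscillators in place of qubits. A logical position or momentum is now a \emph{sum} of physical ones. Its representatives form an affine space of polynomial dimension, and a local constraint on the witness is a polynomial of constant degree in such sums. We truncate each oscillator to $\poly(n)$ levels and encode it in a good binary CSS code of length $O(\log n)$. There are only polynomially many Pauli operators on a constant number of these blocks.

\paragraph{Two tolerances.}
A truncated oscillator satisfies the real stabilizer conditions only approximately. More levels improve the approximation, but they also enlarge the tester and its numerical loss. To avoid this circularity, we separate the constraints into two kinds. The \emph{hard} equations define the vectors $v(P)$. They hold exactly for an honest prover and absorb the loss of the tester. The \emph{soft} constraints express the witness and stabilizer conditions. Their number and their required accuracy do not depend on the truncation, and we test them at a coarser scale.

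\subsection{Related work}

Aharonov, Arad, Landau, and Vazirani~\cite{AALV09} amplify the energy gap at the cost of larger locality. Counting violated terms instead of energy is known as \emph{combinatorial soundness}. For the question of low-energy trivial states, the combinatorial version~\cite{AB22} preceded the NLTS theorem~\cite{ABN23}. Anshu, Breuckmann, and Nguyen~\cite{ABN24} map a circuit of depth $D$ to a Hamiltonian for which states that exactly satisfy all but a $1/\poly(D)$ fraction of the terms encode faulty executions. Fault tolerance against adversarial errors is developed with this application in mind in~\cite{BGV26}. Sun and Vidick~\cite{SV26} check quantum proofs with the help of interaction. Corollary~\ref{cor:states} is in the spirit of the conditional lower bound of Nirkhe, Vazirani, and Yuen~\cite{NVY18} for noisy ground states.

\paragraph{Comparison with the closest work.}
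Bafna, Nguyen, and Zhang~\cite{BNZ26} give a locality-preserving gap amplification with combinatorial soundness. It gains a polylogarithmic factor, up to a constant fraction of terms when good qLTCs are used. Its qudits consist of at least polylogarithmically many qubits, and a term counts as violated if its energy is nonzero. They leave quantum alphabet reduction and composition open. Theorem~\ref{thm:main} goes from an inverse-polynomial gap to a constant fraction of terms, on qubits, with a quantitative lower bound on each violation. Their construction has better size, degree, and completeness error than ours.

\paragraph{Sources of the techniques.}
Our tester follows Dinur's proof~\cite{Din07}, with walks of random length as in~\cite{Rad06} and the linearity test of~\cite{BLR93}. PCP theorems over the reals are known~\cite{BM15,Sta26}. We need control of approximate, vector-valued solutions, so we give a full proof. Oscillator codes go back to~\cite{Bra98,LS98}, and approximate codes with additive logical observables are studied in~\cite{Faist20}. Our real code uses the distance amplification of~\cite{AEL95}, whose quantum form appears in~\cite{BGG24}; expander codes over the reals appear in~\cite{GLR10}. Marking a branch by one excited qubit is the idea of Feynman's clock~\cite{Fey85}. The codes of~\cite{CHLT26} serve as our inner codes, although we use only their rate and distance.

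\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects the standard inputs. Section~\ref{sec:real} constructs the real code. Section~\ref{sec:system} turns a $\QMA$ instance into a linear system that tolerates erasures. Section~\ref{sec:tester} constructs the linear testers, with the amplification step proved in Appendix~\ref{sec:round}. Section~\ref{sec:ham} defines the Hamiltonian, selects the parameters, and proves the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard inputs}

A scalar matrix acts on tuples of vectors by taking linear combinations. The \emph{residual} of an equation is the norm of the difference of its two sides. Graphs may have loops and parallel edges. For every $\lambda>0$ there is a $d$ such that, on any number of vertices, a $d$-regular graph with all nontrivial normalized eigenvalues in $[-\lambda,\lambda]$ can be constructed in polynomial time. To obtain one, add loops to the expanders of~\cite[Section~2]{Din07} and take a power.

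\begin{fact}[{\cite{KSV02}}, with the real gates of~{\cite{Aha03}}]\label{fact:kitaev}
There is a constant $c_0$ such that every promise problem in $\QMA$ reduces in deterministic polynomial time to the following. The input consists of $O(n)$ real projectors $A_j$ on $n$ qubits, each acting on at most six qubits, with entries in a fixed finite subset of $\mathbb Q(\sqrt2)$. In the yes case, some unit vector $\phi$ has $\|A_j\phi\|\le2^{-n^{\Omega(1)}}$ for all $j$. In the no case, $\sum_jA_j\ge n^{-c_0}I$.
\end{fact}

From now on $n$ denotes this number of qubits. By padding, we assume that it is large and at least the original input length.

\begin{fact}[Good CSS codes, {\cite[Theorem~1.2 and Proposition~4.3]{CHLT26}}]\label{fact:css}
There are $\delta_1>0$ and a polynomial-time algorithm that, given $1^r$, outputs a binary CSS code with at least $r$ logical qubits, length $\ell=O(r)$, and distance at least $\delta_1\ell$.
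\end{fact}

We use the cleaning lemma~\cite{BT09}. If a set of qubits is smaller than the distance, then every logical $X$ or $Z$ operator can be multiplied by a stabilizer of the same type so that it avoids the set.

\subsection{Oscillators}

An \emph{oscillator} is the space $L^2(\R)$, with Fock basis $\ket0,\ket1,\ldots$ and lowering operator $\sa\ket j=\sqrt j\,\ket{j-1}$. The state $\ket j$ has $j$ \emph{photons}. Put
\[
 x=\sa+\sa^\dagger,\qquad y=\sa-\sa^\dagger .
\]
These are $\sqrt2$ times the position operator and the derivative. On $L^2(\R^N)$, write $x(u)=\sum_ju_jx_j$ and $y(u)=\sum_ju_jy_j$. Any orthonormal basis of $\R^N$ splits $L^2(\R^N)$ into $N$ oscillators, and the total photon number does not depend on the basis. We apply unbounded operators only to Schwartz functions, possibly with values in a finite-dimensional space. Throughout, $k=18$.

\begin{lemma}[Squeezed states]\label{lem:squeeze}
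For $0<\sigma<1$ there are unit vectors $\chi,\chi'$ with at most $K_0=O(\sigma^{-6})$ photons such that $\|x^j\chi\|\le\sigma$ and $\|y^j\chi'\|\le\sigma$ for $1\le j\le k$.
\end{lemma}
\begin{proof}
Let $g$ be a centered unit Gaussian of width $\varsigma\le1$, and let $\nu=\sa^\dagger\sa+1$. Then $\|x^jg\|=O(\varsigma)$ for $1\le j\le k$, and $\|\nu^kg\|=O(\varsigma^{-2k})$. Let $g'$ be the part of $g$ with more than $\varsigma^{-6}$ photons. For $0\le j\le k$,
\[
 \|x^jg'\|=O(\|\nu^{k/2}g'\|)=O(\varsigma^{3k}\|\nu^kg\|)=O(\varsigma).
\]
Take $\varsigma$ to be a small constant multiple of $\sigma$, and normalize $g-g'$ to obtain $\chi$. Let $\chi'$ be its Fourier transform. The Fourier transform preserves photon number and exchanges $x$ and $y$ up to phases.
\end{proof}

Fix $K>k$. Let $\tilde x,\tilde y$ be the compressions of $x,y$ to the lowest $K$ levels, with entries rounded to multiples of $K^{-k}$. Let $\Theta$ project onto the levels $K-k,\ldots,K-1$. A formal noncommutative polynomial $f$ in the letters $x_j,y_j$ defines an operator $\hat f$ on $L^2(\R^N)$. Substituting $\tilde x_j,\tilde y_j$ instead defines a matrix $\tilde f$ on $(\C^K)^{\otimes N}$. Both depend linearly on $f$.

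\begin{lemma}[Truncation]\label{lem:trunc}
Let $w$ be a word of length at most $k$. Let $\psi$ be a unit vector with fewer than $K$ photons in each oscillator $j$ that occurs in $w$. Then, with the maximum taken over these $j$,
\[
 \|(\hat w-\tilde w)\psi\|=O\Bigl(K^{k/2}\max_j\|\Theta_j\psi\|+1/K\Bigr).
\]
\end{lemma}
\begin{proof}
Each letter changes a photon number by one and has norm $O(\sqrt K)$ on the levels below $K+k$. Rounding therefore changes $\tilde w$ by $O(K^{(k-1)/2}K^{-k})=O(1/K)$. Without rounding, the two operators agree on $\prod_j(I-\Theta_j)\psi$. The rest of $\psi$ has norm at most $\sum_j\|\Theta_j\psi\|$.
\end{proof}

\section{Erasure codes over the reals}\label{sec:real}

We need a CSS code over $\R$ in which cleaning does not produce large coefficients.

\begin{lemma}[Real CSS codes]\label{lem:real}
Given $n$, one can construct in time $\poly(n)$ an orthonormal basis of $\R^N$, with $N=\poly(n)$, consisting of vectors $e_1,\ldots,e_n$, a basis $(s_j)$ of a subspace $S$, and a basis $(t_j)$ of a subspace $T$. All coordinates are rational, with a common denominator $\poly(n)$. For every $D\subseteq[N]$ with $|D|\le N/18$ and every $i$, there are
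\[
 \xi_i\in e_i+S,\qquad \zeta_i\in e_i+T
\]
that vanish on $D$ and have norm at most $\poly(n)$.
\end{lemma}
\begin{proof}
Call such a three-part basis a \emph{code}, and call the $e_i$ its logical vectors. Say that it \emph{cleans} $r$ coordinates if the vectors $\xi_i,\zeta_i$ exist whenever $|D|\le r$.

For each $r$ there is a rational code of length $3r$, with $r$ logical vectors, that cleans $r$ coordinates. Indeed, divide the columns of a matrix in $\mathrm{SO}(3r)$ into three groups of $r$. Each $r\times r$ minor within a group is a nonzero analytic function on this connected group, as a signed permutation matrix shows. Rational matrices are dense by the Cayley transform, so some rational matrix has all these minors nonzero. Then $S$ and $T$ both project onto any $r$ coordinates. Moving logical vectors into $S$ preserves cleaning.

Start with the trivial code of length $n$, which cleans a fraction $\delta=1/(2n)$ of its coordinates. Given a code of length $N$ that cleans a fraction $\delta$, take the bipartite double cover of a $d$-regular expander on $N$ vertices with $\lambda\le1/15$. By tripling edges, assume $3\mid d$. Encode each coordinate into the $d$ edges at its left vertex, using a code with one logical vector that cleans $d/3$ coordinates. Then encode the $d$ edges at each right vertex, using a code of length $3d$ that cleans $d$ coordinates. The new $S$ is spanned by the images of the old $S$ and of all the inner spaces $S$. Define $T$ in the same way.

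Let $D$ have density $\mu\le\min\{2\delta,1/18\}$ in the $3dN$ new coordinates. Call a right vertex bad if more than $d$ of its coordinates are in $D$. Bad right vertices have density $\beta\le3\mu\le1/6$. Call a left vertex bad if more than a third of its edges go to bad right vertices. The fraction of such edges at a random left vertex has mean $\beta$ and variance at most $\lambda^2\beta$. So bad left vertices have density at most $36\lambda^2\beta\le\mu/2\le\delta$.

Now clean $e_i$ in three steps. First clear the bad left vertices with the old code. At each other left vertex, clear the edges to bad right vertices. Finally, at each other right vertex, clear $D$. This works with either $S$ or $T$. One round multiplies the length, the denominator, and the norm bound by constants, and $O(\log n)$ rounds reach $\delta=1/18$.
\end{proof}

\begin{corollary}[Stable erasure recovery]\label{cor:erasure}
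There is an increasing integer polynomial $p$ with the following property. For each $R$, one can construct in time $\poly(R)$ an integer matrix $E_R$ with $R$ columns, at most $p(R)$ rows, and rows of $\ell_1$ norm at most $p(R)$. For every normed space $\cH$, every $u\in\cH^R$, and every set $D$ of at most $1/18$ of the rows,
\[
 \max_i\|u_i\|\le p(R)\max_{j\notin D}\|(E_Ru)_j\| .
\]
\end{corollary}
\begin{proof}
Let the columns be $qe_1,\ldots,qe_R$, where $q$ is the common denominator. Since $S$ is orthogonal to every logical vector, $qu_i=\sum_{j\notin D}(\xi_i)_j(E_Ru)_j$.
\end{proof}

\section{A linear system that tolerates erasures}\label{sec:system}

Fix an instance $(A_j)$ from Fact~\ref{fact:kitaev}, and put $\sigma=n^{-c_2}$ for a large integer $c_2$. Round the entries of each $A_j$ to multiples of $\sigma$, keeping the same notation. In the yes case we now have $\|A_j\phi\|=O(\sigma)$. In the no case,
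\begin{equation}\label{eq:no}
 \sum_jA_j^\dagger A_j\ge\tfrac12n^{-c_0}I .
\end{equation}

\subsection{The construction}

\paragraph{Polynomials.}
Take the code of Lemma~\ref{lem:real}. In the free algebra on the letters $x_j,y_j$, put
\[
 \lb_i=\tfrac12\bigl(x(e_i)+y(e_i)\bigr),\qquad
 \lb_i^\dagger=\tfrac12\bigl(x(e_i)-y(e_i)\bigr).
\]
These represent the ladder operators of the $i$th \emph{logical oscillator}. Expand $A_j$ in matrix units on its qubits, and on qubit $i$ substitute
\[
 \kb00\mapsto1-\lb_i^\dagger\lb_i,\qquad
 \kb01\mapsto\lb_i,\qquad
 \kb10\mapsto\lb_i^\dagger(1-\lb_i^\dagger\lb_i),\qquad
 \kb11\mapsto\lb_i^\dagger\lb_i .
\]
The resulting polynomial $F_j$ has degree at most $k=18$. The operator $\hat F_j$ preserves the subspace in which every logical oscillator has at most one photon, and it acts there as $A_j$. Let $\cF$ consist of:
\begin{enumerate}[label=(\alph*),leftmargin=*]
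\item the polynomials $\lb_i^2$;
\item the polynomials $F_j$;
\item all products of at most $k$ factors of the forms $x(e_i)$, $y(e_i)$, $x(s_j)$, $y(t_j)$ that contain a factor of one of the last two forms.
\end{enumerate}

\paragraph{Encoding.}
By Fact~\ref{fact:css}, choose a CSS code of length $\ell=O(\log n)$ whose code space has dimension $K>\max\{NK_0+k,1/\sigma\}$. Here $K_0$ comes from Lemma~\ref{lem:squeeze}, and $K\le2^\ell=\poly(n)$. The \emph{data qubits} form $N$ blocks of length $\ell$. Block $j$ encodes the lowest $K$ levels of the $j$th physical oscillator. Let $\cS$ be the stabilizer group of all the blocks, and fix logical $X$ and $Z$ operators for each block.

\paragraph{Unknowns.}
Let $\cP$ be the set of real Pauli operators $\pm X^\alpha Z^\beta$ on the data qubits that are supported within at most $k$ blocks. It has polynomial size. Let $\cH$ be the data space tensored with any finite-dimensional auxiliary space. An \emph{assignment} is a map $v:\cP\to\cH$ such that
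\[
 v(-P)=-v(P),\qquad v(Pg)=v(P)\quad\text{whenever }g\in\cS\text{ and }P,Pg\in\cP .
\]
Since $-I\notin\cS$, an assignment is a free choice of one vector for each class $\pm P\cS$ that meets $\cP$. We identify $v$ with this tuple of vectors.

Let $O$ be a real matrix on $(\C^K)^{\otimes N}$ that is a sum of matrices acting on at most $k$ factors each. Write $O=\sum_{\alpha,\beta}o_{\alpha\beta}X^\alpha Z^\beta$. Using the fixed logical operators, define
\[
 \Phi(O)=\sum_{\alpha,\beta}o_{\alpha\beta}\,v(\bar X^\alpha\bar Z^\beta).
\]
This is linear in $O$ and in $v$.

\paragraph{Constraints.}
Given a unit vector $\psi\in\cH$, the \emph{hard equations} are the root equation $v(I)=\psi$ and the Pauli equations
\begin{equation}\label{eq:pauli}
 v(UP)=Uv(P)\qquad(P,UP\in\cP).
\end{equation}
Here $U$ ranges over the operators $X$ and $Z$ on single data qubits. The \emph{soft forms} $L_1(v),\ldots,L_R(v)$ are
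\[
 \Phi(\tilde f)\quad(f\in\cF),\qquad \Phi(K^k\Theta_j)\quad(j\in[N]).
\]
Their coefficients are rational, of size $\poly(n)$, with a common denominator $Q=\poly(n)$. The whole system is computable in polynomial time.

\begin{proposition}[Verification in the presence of erasures]\label{prop:system}
There are constants $\delta>0$ and $c_1\in\mathbb N$ such that the following holds for every integer $c_2\ge c_1$. Put $\theta=n^{-c_1}$ and $\tau_1=\theta K^{-3k}/\ell$. Then $R\le n^{c_1}$, and:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In the yes case, there is a unit data state $\psi$ such that $v(P)=P\psi$ is an assignment and $\|L_i(v)\|\le n^{c_1}\sigma$ for all $i$.
\item In the no case, let $\psi\in\cH$ be a unit vector and $v$ an assignment. Let $D$ contain at most a $\delta$ fraction of the data qubits. Suppose that the root equation, and all Pauli equations whose $U$ acts outside $D$, have residual at most $\tau_1$. Then $\|L_i(v)\|>\theta$ for some $i$.
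\end{enumerate}
\end{proposition}

It matters that $c_1$ does not depend on $c_2$. In the proof, $n^{O(1)}$ denotes a polynomial whose exponent depends on neither. In particular, $R=n^{O(1)}$, and the coefficients of each $f\in\cF$ have absolute sum $n^{O(1)}$.

\subsection{Completeness}

\begin{proof}[Proof of Proposition~\ref{prop:system}(i)]
Split $L^2(\R^N)$ into oscillators along the basis $(e_i),(s_j),(t_j)$. Put $\phi$ in the lowest two levels of the logical oscillators, $\chi$ in each oscillator $s_j$, and $\chi'$ in each oscillator $t_j$. Call this state $\psi_0$.

The polynomials in (a) annihilate $\psi_0$. Those in (b) give vectors of norm $O(\sigma)$. A product in (c) factors over the oscillators. It gives norm $O(\sigma)$, because it contains a positive power of $x$ applied to $\chi$ or of $y$ applied to $\chi'$.

The total photon number of $\psi_0$ is at most $NK_0<K-k$. Hence $\psi_0\in(\C^K)^{\otimes N}$ and $\Theta_j\psi_0=0$ for every physical oscillator $j$. By Lemma~\ref{lem:trunc}, $\|\tilde f\psi_0\|\le n^{O(1)}\sigma$ for all $f\in\cF$. Let $\psi$ be the encoding of $\psi_0$. Then $v(P)=P\psi$ is an assignment, and $\Phi(O)$ is the encoding of $O\psi_0$.
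\end{proof}

\subsection{Soundness}

\begin{proof}[Proof of Proposition~\ref{prop:system}(ii)]
Take $\delta=\delta_1/18$, and suppose that $\|L_i(v)\|\le\theta$ for all $i$.

\emph{Decoding the blocks.}
Call a block good if it has fewer than $\delta_1\ell$ qubits in $D$. At most $N/18$ blocks are not good. In each good block, clean the logical $X$ and $Z$ operators off $D$. The cleaned operators satisfy the Pauli relations, so they give a factorization
\[
 \cH\cong\bigotimes_{j\text{ good}}\C^K\otimes\cH' .
\]
An operator $P\in\cP$ that avoids $D$ is, up to sign, a product of at most $2k\ell$ single-qubit operators outside $D$. The partial products lie in $\cP$. The hard equations therefore give $\|v(P)-P\psi\|\le(2k\ell+1)\tau_1$.

Let $O$ be a real matrix on at most $k$ good factors, with $\|O\|=O(K^k)$. Its Pauli expansion has at most $K^{2k}$ terms, each with coefficient at most $\|O\|$ in absolute value. Cleaning a term multiplies it by an element of $\cS$, which does not change its value under $v$. Thus
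\[
 \|\Phi(O)-O\psi\|=O(\theta).
\]
Taking $O=K^k\Theta_j$ gives $\|\Theta_j\psi\|=O(\theta K^{-k})$ for good $j$. Now regard each good factor $\C^K$ as a subspace of an oscillator. Since $1/K\le\theta$, Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:words}
 \|\Phi(\tilde w)-\hat w\psi\|=O(\theta)
\end{equation}
for every word $w$ of length at most $k$ in the good oscillators.

\emph{Decoding the real code.}
By Lemma~\ref{lem:real}, choose $\xi_i\in e_i+S$ and $\zeta_i\in e_i+T$, of norm $n^{O(1)}$, supported on the good indices. For $f$ in (a) or (b), define $f'$ by replacing $x(e_i)$ with $x(\xi_i)$ and $y(e_i)$ with $y(\zeta_i)$.

In the free algebra, $f'-f$ is a combination of the products in (c), with coefficients of absolute sum $n^{O(1)}$. Hence $\|\Phi(\tilde f')\|\le n^{O(1)}\theta$. Also, $f'$ is a combination of words in the good oscillators, again with coefficients of absolute sum $n^{O(1)}$. By~\eqref{eq:words},
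\begin{equation}\label{eq:cleaned}
 \|\hat f'\psi\|\le n^{O(1)}\theta .
\end{equation}

The three parts of the basis are orthogonal, so $\langle\xi_i,\zeta_j\rangle=\delta_{ij}$. On the space of good coordinates, complete $\xi_1,\ldots,\xi_n$ to a basis by adding a basis of $\{\zeta_1,\ldots,\zeta_n\}^\perp$. Use the inner products with these vectors as new coordinates. Up to a constant Jacobian factor, this change of variables is unitary, and it preserves Schwartz functions. In the new coordinates, $x(\xi_i)$ and $y(\zeta_i)$ are the standard operators $x$ and $y$ of the $i$th oscillator. So in~\eqref{eq:cleaned}, the operators that replace $\lb_i,\lb_i^\dagger$ are the exact ladder operators of $n$ independent oscillators.

\emph{Recovering a witness.}
Let $\Pi_i$ project onto the lowest two levels of the $i$th of these oscillators, and put $\Pi=\prod_i\Pi_i$. The inequality $(\sa^\dagger)^2\sa^2\ge I-\Pi_i$ on that oscillator, together with~\eqref{eq:cleaned} for (a), gives $\|\psi-\Pi\psi\|\le n^{O(1)}\theta$.

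The operator $(\hat F_j')^\dagger\Pi$ applies a bounded polynomial to at most six oscillators, each with at most one photon. So $\|\Pi\hat F_j'\|=O(1)$. Since $\Pi\hat F_j'\Pi=A_j\Pi$, we obtain
\[
 \|A_j\Pi\psi\|\le\|\hat F_j'\psi\|+O(\|\psi-\Pi\psi\|)\le n^{O(1)}\theta .
\]
For large enough $c_1$, we have $\|\Pi\psi\|\ge1/2$, and this contradicts~\eqref{eq:no}.
\end{proof}

\section{Linear testers}\label{sec:tester}

Let $G$ be an integer matrix with $r$ rows and $q$ columns. A tester certifies that most of its outputs are close to the entries of $Gv$, for a single tuple $v$.

\begin{definition}[Linear tester]\label{def:tester}
A \emph{tester} for $G$ of size $M$ consists of:
\begin{itemize}[leftmargin=*]
\item a set $W$ of variables, each with an integer linear form $w^*(v)$ in $v=(v_1,\ldots,v_q)$;
\item a list of $M$ equations $\sum_{j=1}^4\epsilon_jw_j=0$, with $\epsilon_j\in\{0,\pm1\}$ and $w_j\in W$;
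\item a list of $M$ outputs $z_i\in W$, with labels $j(i)\in[r]$, each label used $M/r$ times.
\end{itemize}
The forms must satisfy all the equations identically, and $z_i^*(v)=(Gv)_{j(i)}$. The \emph{degree} is the largest number of occurrences of a variable in the two lists. The \emph{height} is the largest $\ell_1$ norm of a form $w^*$.

The tester is \emph{$(B,\Lambda)$-sound}, where $\Lambda\ge1$, if the following holds for every normed space $\cH$ and every $\tau>0$. Whenever the variables take values in $\cH$ and at most $\mu M$ equations have residual above $\tau$, there is $v\in\cH^q$ with
\[
 \|z_i-(Gv)_{j(i)}\|\le\Lambda\tau
\]
for all but $B\mu M$ indices $i$.
\end{definition}

\begin{theorem}[Stable linear PCPs of proximity]\label{thm:tester}
There is an absolute constant $B_*$ with the following property. Given $G$, one can construct a $(B_*,\Lambda)$-sound tester of height at most $\Lambda$, in which each equation has at most three nonzero coefficients. The running time, the size, and the integer $\Lambda$ are polynomial in $r$, $q$, and $\max_{i,j}|G_{ij}|$.
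\end{theorem}

The theorem follows by iterating the next lemma, which we prove in Appendix~\ref{sec:round}.

\begin{lemma}[One round]\label{lem:round}
There are absolute constants $C_0,C_1$ with the following property. A $(B,\Lambda)$-sound tester of size $M$, degree $\Delta$, and height $\Gamma$ can be converted in polynomial time into a $(C_0+B/2,\,C_1\Delta\Lambda)$-sound tester for the same matrix. The new tester has size at most $C_1M$, degree at most $C_1$, and height at most $C_1\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
Start with variables $v_1,\ldots,v_q$. Compute each entry of $Gv$ from zero by adding one term $\pm v_i$ at a time, with a variable and an equation for each partial sum. Add trivial equations and repeat the outputs until both lists have the same length $M$. This tester is $(M,M)$-sound. If no residual exceeds $\tau$, errors add up to at most $M\tau$. Otherwise $M\mu\ge1$ and there is nothing to prove.

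Apply Lemma~\ref{lem:round} for $\lceil\log_2M\rceil$ rounds. The first soundness parameter falls to at most $2C_0+1$. The degree is constant after the first round, so the other parameters remain polynomial. Finally, split each equation into two by introducing a variable for the sum of its first two terms, and list every output twice. This at most doubles the soundness parameters and the height.
\end{proof}

\section{The Hamiltonian and parameter selection}\label{sec:ham}

\subsection{The terms}

Take the system of Section~\ref{sec:system}. For each single-qubit operator $U$ in~\eqref{eq:pauli}, form the tuples
\[
 u^U=(v(UP))_P,\qquad \bar u^U=(v(P))_P,
\]
indexed by the $P\in\cP$ with $UP\in\cP$. Pad all these tuples with zeros to a common length $R'$. Write $L=(L_1,\ldots,L_R)$. A \emph{check} is a pair of integer linear forms in $v$, of one of three kinds:
\[
\begin{array}{ll}
 \text{the root check:}&\bigl(v(I),\ v(I)\bigr),\\[2pt]
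 \text{the Pauli check }(U,j)\text{:}&\bigl((E_{R'}u^U)_j,\ (E_{R'}\bar u^U)_j\bigr),\\[2pt]
 \text{the soft check }j\text{:}&\bigl(Q(E_RL)_j,\ Q(E_RL)_j\bigr).
\end{array}
\]
Repeat the checks, evenly within each kind, so that each kind makes up a third of the list. Let $G$ have two rows for each check in the list. Its dimensions and entries are polynomial in $n$.

Apply Theorem~\ref{thm:tester} to $G$, obtaining $W$, $M$, and $\Lambda$. Match the outputs into $M/2$ pairs $(z,z')$, so that each pair carries the two labels of one listed check. Every listed check receives the same number of pairs.

The Hamiltonian acts on the data qubits, one qubit for each $w\in W$, and one further qubit $f$ for each soft pair. Write $J=\kb01$. For rational $0<\eta,\gamma\le1$, list the following operators:
\[
\begin{array}{ll}
 \sum_j\epsilon_jJ_{w_j}&\text{for each equation of the tester},\\[2pt]
 J_z-\eta\kb00_z&\text{for each root pair},\\[2pt]
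 J_z-UJ_{z'}&\text{for each pair of a Pauli check }(U,j),\\[2pt]
 \gamma J_z+J_f\ \text{ and }\ J_f&\text{for each soft pair}.
\end{array}
\]
For each listed operator $Y$, the Hamiltonian has the term $h_Y$ that projects onto $(\ker Y)^\perp$. These are $m\le2M$ rational projectors, each on at most three qubits.

The nonzero singular values of the root operator and of $\gamma J_z+J_f$ are $\sqrt{1+\eta^2}$ and $\sqrt{1+\gamma^2}$, respectively. The other operators have finitely many forms. Hence there is an absolute integer $C_2$ such that
\begin{equation}\label{eq:compare}
 C_2^{-1}\|Y\Psi\|^2\le\langle\Psi,h_Y\Psi\rangle\le C_2\|Y\Psi\|^2 .
\end{equation}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R\le n^{c_1}$ for every choice of $c_2$, we can first fix $c_2\ge c_1$ so that
\begin{equation}\label{eq:sigma}
 4p(R)^2n^{2c_1}\sigma\le n^{-c}.
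\end{equation}
This determines the system and the tester. Then set
\[
 \tau=\frac{\tau_1}{4\Lambda\,p(R+R')},\qquad
 \gamma=\frac{4p(R)\tau}{Q\theta},\qquad
 \eta=\frac{\tau}{n^c\Lambda|W|},\qquad
 b=\frac{(\eta\tau)^2}{C_2}.
\]
All four numbers are inverse polynomial. Since $\tau_1\le\theta$, we have $\gamma\le1$ and $\eta\le\tau\le1$.

\emph{Completeness.}
Take $\psi$ and $v$ from Proposition~\ref{prop:system}(i), and put
\[
 \Psi=\ket{\mathbf0}\otimes\psi+\eta\sum_{w\in W}\ket{1_w}\otimes w^*(v).
\]
Here $\ket{\mathbf0}$ is the all-zero state of the non-data qubits, and $\ket{1_w}$ has only qubit $w$ set to one. We have $\|\Psi\|\ge1$, $J_f\Psi=0$, and
\[
 J_w\Psi=\eta\ket{\mathbf0}\otimes w^*(v).
\]
So the operators for the tester equations and the Pauli checks annihilate $\Psi$. For a root pair, $z^*(v)=\psi$ and $\|w^*(v)\|\le\Lambda$ give
\[
 \|Y\Psi\|=\eta^2\Bigl\|\sum_{w\ne z}\ket{1_w}\otimes w^*(v)\Bigr\|
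 \le\eta^2\Lambda|W|=\eta\tau n^{-c}.
\]
For a soft pair, Proposition~\ref{prop:system}(i) and~\eqref{eq:sigma} give
\[
 \|Y\Psi\|\le\gamma\eta\,Q\,p(R)n^{c_1}\sigma
 =4p(R)^2n^{2c_1}\sigma\,\eta\tau\le\eta\tau n^{-c}.
\]
By~\eqref{eq:compare}, every term has energy at most $C_2^2bn^{-2c}\le bn^{-c}$ in the normalized state.

\emph{Soundness.}
Put $\eps'=\min\{\delta,1\}/36$ and $\eps=\eps'/(12(1+B_*))$. Consider a no-instance, and suppose that some state gives energy at least $b$ to fewer than $\eps m$ terms. Call those terms violated, and let $\Psi\in\cH$ be a purification of the state. By~\eqref{eq:compare}, every other term has $\|Y\Psi\|\le\eta\tau$.

Give each variable $w$ the value $\eta^{-1}J_w\Psi\in\cH$. At most $2\eps M$ tester equations have residual above $\tau$. So there is an assignment $v$ such that all but $2B_*\eps M$ outputs are within $\Lambda\tau$ of the corresponding entries of $Gv$. Call a pair \emph{intact} if both its outputs have this property and none of its terms is violated. Each kind has $M/6$ pairs, so at most an $\eps'$ fraction of each kind are not intact.

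Take an intact root pair. Its term gives $\|J_z\Psi\|\le\eta+\eta\tau\le2\eta$. Since $\|\kb11_z\Psi\|=\|J_z\Psi\|$, it follows that $\|z-\Psi\|\le\tau+2\eta\le3\tau$. Hence
\[
 \|v(I)-\Psi\|\le4\Lambda\tau\le\tau_1 .
\]

An intact pair of the Pauli check $(U,j)$ gives
\[
 \bigl\|\bigl(E_{R'}(u^U-U\bar u^U)\bigr)_j\bigr\|\le3\Lambda\tau,
\]
where $U$ acts on each entry of $\bar u^U$. Call $U$ bad if more than $1/18$ of the indices $j$ have no intact pair. At most an $18\eps'$ fraction of the operators $U$ are bad. The set $D$ of their qubits therefore has density at most $36\eps'\le\delta$. By Corollary~\ref{cor:erasure}, all Pauli equations outside $D$ have residual at most $3\Lambda p(R')\tau\le\tau_1$.

Finally, the two terms of an intact soft pair give $\|z\|\le2\tau/\gamma$. At most $1/18$ of the soft checks have no intact pair, so Corollary~\ref{cor:erasure} gives
\[
 \|L_i(v)\|\le\frac{p(R)}Q\Bigl(\Lambda\tau+\frac{2\tau}\gamma\Bigr)
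 \le\frac\theta4+\frac\theta2\qquad\text{for all }i.
\]
This contradicts Proposition~\ref{prop:system}(ii) with $\psi=\Psi$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:pcp}]
Choose a constant $t$ with $(1-\eps/2)^t\le s$. Using $O(\log n)$ coins, sample $t$ terms independently, each term having probability at least $1/(2m)$. Let $h$ be their average. In the yes case, $\tr(h\rho)\le b/n^c\le b/(4t)$ for all coin tosses. In the no case, $\tr(h\rho)\ge b/t$ with probability at least $1-s$. Use threshold $b/(2t)$ and accuracy $b/(8t)$. The converse follows from the theorem of Aharonov and Regev~\cite{AR03} that problems with super-verifiers are in $\QMA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
Otherwise, all but finitely many yes-instances have a circuit of size $p(n)$ whose output gives energy greater than $b/2$ to fewer than $\eps m$ terms. Use this circuit as a classical witness. Run it polynomially many times to estimate every term to within $b/8$, and accept if fewer than $\eps m$ estimates exceed $3b/4$. By Theorem~\ref{thm:main}(ii), no-instances are rejected with high probability. Thus $\QMA=\QCMA$.
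\end{proof}

\begin{remark}[The size of the violations]
Taking polynomially many disjoint copies preserves both conclusions of Theorem~\ref{thm:main}. For every fixed $\alpha>0$, we may therefore assume that $b\ge m^{-\alpha}$ and that each qubit occurs in at most $m^\alpha$ terms. The construction does not extend to constant $b$, because its completeness uses that the branches $\ket{1_w}$ have small total weight.
\end{remark}

\appendix

\section{Gap amplification for linear testers}\label{sec:round}

We prove Lemma~\ref{lem:round}. The construction depends on an integer $t$, which we fix at the end. Constants in $O(\cdot)$ are absolute and do not depend on $t$.

\subsection{The constraint graph}

The vertex set is $[M]$. Vertex $i$ has five \emph{slots}: one for each of the four variable occurrences in equation $i$, and one for the output $z_i$. Each edge will carry one linear relation among the slots of its endpoints.

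On the slots of each variable, place a regular expander of fixed degree, chosen so that every set of at most half the slots has at least as many outgoing edges as elements. Each of its edges becomes an edge between the vertices owning the two slots, and it requires those slots to be equal. Add a loop at $i$ carrying equation $i$. Add an expander on $[M]$ carrying trivial relations. The result is regular of absolute constant degree. Its nontrivial normalized eigenvalues have absolute value at most an absolute constant $\lambda<1$.

\begin{lemma}[From slots to variables]\label{lem:slots}
Suppose that vectors are placed in all slots and at most a $\varphi$ fraction of the edges have residual above $\tau'$. Then the old variables can be given values so that all but $O(\varphi M)$ slots are within $\Delta\tau'$ of their variable. All but $O(\varphi M)$ old equations then have residual at most $5\Delta\tau'$.
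\end{lemma}
\begin{proof}
In the expander of each variable, delete the edges with residual above $\tau'$. Give the variable the value of a slot in a largest remaining component. That component has diameter less than $\Delta$. Every other component has at most half the slots, so its size is at most the number of deleted edges leaving it. For the last assertion, use the loop at each vertex none of whose slots is exceptional.
\end{proof}

\subsection{The new tester}

For each vertex $u$, list the slots within distance $2t$ of $u$. Pad the list to a length $s=s(t)$ with dummy slots whose form is zero. Put $H=1800t$ and $A=\{0,\ldots,H-1\}^s$. The new variables are:
\begin{itemize}[leftmargin=*]
\item a table $f_u(a)$, for $a\in\{-H,\ldots,2H\}^s$, whose form is the combination of the listed slots' forms with coefficients $a$;
\item a variable $z_i'$ for each $i$, with the same form as $z_i$.
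\end{itemize}
Write $D^u_\alpha(a)=f_u(a+\alpha)-f_u(a)$. Let $\nu_i$ be the distribution of the endpoint of a random walk from $i$ whose length is uniform in $\{0,\ldots,t-1\}$. In the following tests, $a$ and $a'$ are independent and uniform in $A$.

\begin{enumerate}[leftmargin=*]
\item \emph{Linearity test.} For uniform $u$, test $f_u(a)+f_u(a')-f_u(a+a')=0$.
\item \emph{Walk test.} Take a random walk from a uniform vertex $u$, with length uniform in $\{1,\ldots,2t-1\}$, ending at $u'$. For each slot on the walk, list the relation that its coordinates at $u$ and at $u'$ are equal. For each edge on the walk, list its relation in the coordinates at $u$. Add up a uniformly random subset of this list. The sum has coefficient vectors $\alpha$ at $u$ and $\alpha'$ at $u'$, each of $\ell_1$ norm at most $18t$. Test $D^u_\alpha(a)+D^{u'}_{\alpha'}(a')=0$.
\item \emph{Output test.} Choose $i$ uniformly and $u\sim\nu_i$. Let $\alpha$ be the coordinate vector at $u$ of the output slot of $i$. Test $z_i'-D^u_\alpha(a)=0$.
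\end{enumerate}

Each test uses a uniform vertex and further randomness that depends only on $t$. List the outcomes with multiplicities proportional to their probabilities, giving each test a third of the list. This gives $C(t)M$ equations, for some integer $C(t)$. List each $z_i'$ as an output $C(t)$ times, with the label of $z_i$.

The forms satisfy all the tests. The endpoints of the walks are uniformly distributed, so the degree is bounded in terms of $t$. The height grows by a factor of at most $2Hs$.

\subsection{Soundness}

Fix values for the new variables. Say that a test fails if its residual exceeds $\tau$, and let $\mu$ be the fraction of failing equations. We may assume that $\mu$ is below any fixed absolute constant, since otherwise the conclusion is vacuous for large $C_0$.

\paragraph{Reading the tables.}
Call $u$ \emph{reliable} if its linearity test fails with probability at most $0.01$. At most a $300\mu$ fraction of vertices are unreliable.

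Fix a reliable $u$, and let $\|\alpha\|_1\le18t$. Shifting the uniform distribution on $A$ by $\alpha$ changes it by at most $0.01$ in total variation. So with probability at least $0.96$, both $(a+\alpha,a')$ and $(a,a'+\alpha)$ pass the linearity test. In that case $\|D^u_\alpha(a)-D^u_\alpha(a')\|\le2\tau$. Fixing a suitable $a'$ gives a vector $g(\alpha)$, with $g(0)=0$, such that
\[
 \Pr_a\bigl[\|D^u_\alpha(a)-g(\alpha)\|\le2\tau\bigr]\ge0.96 .
\]
Suppose that $\alpha$, $\alpha'$, and $\alpha+\alpha'$ all have $\ell_1$ norm at most $18t$. The identity $D^u_{\alpha+\alpha'}(a)=D^u_\alpha(a+\alpha')+D^u_{\alpha'}(a)$ and a union bound give
\[
 \|g(\alpha+\alpha')-g(\alpha)-g(\alpha')\|\le6\tau .
\]
Define the \emph{opinion} $o_u(j)$ of $u$ on its $j$th slot to be the value of $g$ at the $j$th coordinate vector. Adding one signed coordinate vector at a time gives $\|g(\alpha)-\sum_j\alpha_jo_u(j)\|\le12\tau\|\alpha\|_1$. With $\tau_2=220t\tau$, we conclude that
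\begin{equation}\label{eq:selfcorrect}
 \Pr_a\Bigl[\bigl\|D^u_\alpha(a)-\textstyle\sum_j\alpha_jo_u(j)\bigr\|\le\tau_2\Bigr]\ge0.96
 \qquad(\|\alpha\|_1\le18t).
\end{equation}
Give unreliable vertices arbitrary opinions.

\paragraph{Bad walks.}
Put $\tau_3=6\tau_2$. Call a walk \emph{bad} if an endpoint is unreliable, or if some relation on its list has residual above $\tau_3$ when evaluated on the opinions.

Suppose that a bad walk has reliable endpoints. Pair the subsets of its list that differ only in the offending relation. In each pair, at least one sum has residual above $3\tau_2$. By~\eqref{eq:selfcorrect}, the walk test then fails with probability at least $0.92/2$. Hence the probability $\beta$ of a bad walk satisfies $\beta=O(\mu)$.

\paragraph{Values for the slots.}
Say that $u$ \emph{agrees} with a five-tuple at $i$ if its opinions on the slots of $i$ are each within $\tau_3$ of that tuple. If some tuple is agreed with by $u\sim\nu_i$ with probability at least $2/3$, place one such tuple in the slots of $i$. Fill all other slots arbitrarily.

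For a directed edge $e=(i,i')$, form a random walk through $e$ by attaching independent random walks at $i$ and at $i'$, each of length uniform in $\{0,\ldots,t-1\}$. Its endpoints $u\sim\nu_i$ and $u'\sim\nu_{i'}$ are independent. Call $e$ \emph{good} if this walk is bad with probability at most $1/3$.

Let $e$ be good. For some fixed second half, the walk is not bad with probability at least $2/3$. The opinions of its endpoint $u'$ on $i$ then form a tuple with agreement at least $2/3$. So $i$ received such a tuple, and by symmetry so did $i'$. Since $(2/3)^2>1/3$, some walk through $e$ is not bad and has $u$ agreeing with the tuple at $i$ and $u'$ agreeing with the tuple at $i'$. The opinions of $u$ are then within $2\tau_3$ of both tuples. Thus the relation of $e$ has residual at most $9\tau_3$ on the slot values.

\paragraph{Almost all edges are good.}
Let $F$ be the set of directed edges that are not good, and let $\varphi$ be its density. Let $Z$ count the steps in $F$ of the walk drawn by the walk test. Each of the $t^2$ pairs of attached lengths corresponds to one total length and one position in the walk. By reversibility and Cauchy--Schwarz,
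\[
 \frac\varphi3\le\frac{2t-1}{t^2}\,\E\bigl[Z\,\mathbf1_{\rm bad}\bigr]
 \le\frac2t\sqrt{\beta\,\E Z^2}.
\]
The spectral bound shows that steps $j<j'$ both lie in $F$ with probability at most $\varphi(\varphi+\lambda^{j'-j-1})$. Hence $\E Z^2=O(t\varphi+t^2\varphi^2)$, and so $\varphi=O(\beta/t+\beta\varphi)$. Since $\beta=O(\mu)$ is below a small constant,
\[
 \varphi=O(\mu/t).
\]

\paragraph{The outputs.}
All but an $O(\mu)$ fraction of the vertices $i$ have three properties: some edge leaving $i$ is good, the output test at $i$ fails with probability at most $0.1$, and $u\sim\nu_i$ is unreliable with probability at most $0.1$.

Fix such an $i$. Since $2/3>0.1+0.1+0.04$, some pair $(u,a)$ has $u$ reliable and agreeing with the tuple at $i$, satisfies the event in~\eqref{eq:selfcorrect}, and passes the output test. So $z_i'$ is within $\tau+\tau_2+\tau_3$ of the output slot of $i$.

Apply Lemma~\ref{lem:slots} with $\tau'=9\tau_3$, and then the soundness of the old tester. We obtain $v$ such that
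\[
 \|z_i'-(Gv)_{j(i)}\|=O(t\Delta\Lambda\tau)
\]
for all but an $O(\mu)+O(B\mu/t)$ fraction of the indices $i$. Fix $t$ so that the second term is at most $B\mu/2$. This proves Lemma~\ref{lem:round}.\qed

\end{document}
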